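\documentclass[aps,pra,twocolumn]{revtex4-1}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{braket}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{A minimal surface code experiment with eight qubits and nineteen gates per round}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Small demonstrations of quantum error correction raise the question of how few resources fault tolerance requires. The standard distance-three surface code uses $17$ qubits and $24$ entangling gates per syndrome round. We give a surface code experiment with $8$ qubits and $19$ entangling gates per round, all between nearest neighbours of a square grid. It starts from a product state, runs for any number of rounds, and corrects every single fault, including an arbitrary two-qubit error on a gate. We then prove matching lower bounds. For arbitrary one- and two-qubit gates, connectivity and feedback, a planar surface code needs at least $8$ qubits, and any code at all needs at least $7$. When stabilizers are measured in turn by ancilla-controlled Pauli gates, with or without flags, every stabilizer code needs at least $19$ gates per round. All results are analytical.
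\end{abstract}

\maketitle

\section{Introduction}

A quantum code protects a logical qubit only if the circuit that measures its stabilizers is itself robust. The first nontrivial standard is that any one failure should be harmless. In this paper a \emph{fault} is a Pauli error on one qubit at any moment, an arbitrary Pauli error on the two qubits of a gate, or a wrong measurement outcome. A circuit is \emph{fault-tolerant} if the logical qubit can be recovered after any single fault.

Wootton, Peter, Winkler and Loss \cite{wootton} asked for the smallest surface code \cite{dennis} experiment that corrects both bit and phase flips. They proposed a single syndrome round on $17$ qubits. Here we give a fault-tolerant experiment on $8$ qubits, with $19$ entangling gates in each of arbitrarily many rounds. We prove that no planar surface code can do with fewer qubits. We also prove that no stabilizer code, planar or not, can do with fewer gates when its stabilizers are measured one after another by ancilla-controlled gates.

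\section{Development of Small Error Correction Experiments}

The proposal of Ref.~\cite{wootton} uses the nine-qubit code and gate order of Tomita and Svore \cite{tomita}. Its stabilizers have total weight $24$, so a round takes $24$ entangling gates. (The figure of $16$ in the abstract of Ref.~\cite{wootton} equals the count for the four square plaquettes alone.) The $17$-qubit layout has since been realized \cite{krinner}, and its four gate layers are optimal for that layout \cite{chu}. The number of qubits has been reduced in three ways.

The first is to reuse ancillas. One ancilla suffices for the nine-qubit code, giving ten qubits \cite{tomita,reichardt}. Ancillas can be moved through the code when connectivity is limited \cite{antipov,sato}.

The second is to use a smaller code and guard against \emph{hook errors}, which spread from the ancilla to several code qubits. Yoder and Kim \cite{yoder} introduced the seven-qubit triangle code, a planar surface code with a twist at its centre. They observed that two hooks at the centre can form a logical error, and gave fault-tolerant circuits on $13$ and $15$ qubits. Reusing one ancilla and one flag qubit brings this to nine. Chao and Reichardt \cite{chao} used a flag with the five-qubit code, which is not planar. Their circuit has seven qubits and $24$ gates per round.

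The third is to search for codes that need no flag. Li \emph{et al.}~\cite{li} found a seven-qubit code with an $18$-gate round, but it fails for some two-qubit faults. By computer search, Gupta \emph{et al.}~\cite{gupta} found seven-qubit graph codes that tolerate such faults with one ancilla coupled to all code qubits. A total of eight qubits is therefore not new by itself, and we have not determined whether their list contains a planar code.

What we add is the $19$-gate round, its realization as a complete nearest-neighbour experiment, and the lower bounds. We know of no earlier proof of any of these bounds. The code and its four-gate plaquette circuit are taken from Ref.~\cite{yoder}. We adapt the flag principle of Refs.~\cite{yoder,chao}, letting one stabilizer flag another as in Ref.~\cite{reichardt}. A related use of a qubit already present in the circuit as a flag appears in Ref.~\cite{wang}. Time-reversed rounds, and entangling gates merged with swaps, are known tools \cite{mcewen,shaw}.

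\section{8 qubit surface code}

The triangle code has a central qubit $c$, three edge qubits $e_i$ and three corner qubits $v_i$. Indices are taken modulo $3$, and we call $\{e_i,v_i\}$ pair $i$. Let $\sigma_1,\sigma_2,\sigma_3$ denote $X,Y,Z$ on $c$. The stabilizer group is generated by six \emph{checks},
\begin{equation}\label{checks}
D_i=Z_{e_i}Z_{v_i},\qquad P_i=\sigma_iX_{e_i}X_{v_i}Z_{e_{i+1}} .
\end{equation}
The three logical Pauli operators are
\begin{equation}
L_i=\sigma_iZ_{e_{i+1}}Z_{e_{i+2}} .
\end{equation}

The eighth qubit is an ancilla $a$. A \emph{gadget} $(Q_1,\dots,Q_w)$ is a list of single-qubit Pauli operators whose product is, up to a phase, the operator to be measured. The ancilla is prepared in $\ket{+}$ and controls $Q_1,\dots,Q_w$ in turn. A phase gate on the ancilla removes the phase of the product, and the ancilla is then measured in the $X$ basis.

Each $D_i$ takes two gates. For $P_i$ we use one of the following gadgets, or its reverse:
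\begin{align}
\text{short:}\quad&(\sigma_i,\;X_{e_i},\;Z_{e_{i+1}},\;X_{v_i}),\label{short}\\
\text{long:}\quad&(X_{e_i},\;X_{e_{i+1}},\;\sigma_i,\;Y_{e_{i+1}},\;X_{v_i}).\label{long}
\end{align}
The long gadget splits $Z_{e_{i+1}}$ into an $X$ and a $Y$. An ancilla flip between these two gates leaves an error that $D_{i+1}$ detects. This provides a flag for one extra gate and no extra qubit.

A round is listed in Table~\ref{round}. It measures $D_2,D_3,D_1,P_1,P_2,P_3$, and only $P_2$ uses the long gadget. The number of entangling gates is $2+2+2+4+5+4=19$. Every second round is run with all gates in the opposite order. The plaquettes then occur as $P_1P_2P_3\,P_3P_2P_1\cdots$, so a $P_2$ gadget always separates a $P_1$ gadget from a $P_3$ gadget. This is why one long gadget will suffice.

\begin{table}[t]
\caption{\label{round} One round on a $3\times3$ grid with its lower right site removed. A star marks a gate that also exchanges its two qubits. The last column gives the three rows of the grid after each gadget.}
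\footnotesize
\begin{ruledtabular}
\begin{tabular}{lll}
 & Gadget & Positions\\ \hline
start & & $e_3v_3e_1\,/\,a\,e_2v_1\,/\,v_2c$\\
$D_2$ & $Z_{e_2},Z_{v_2}$ & $e_3v_3e_1\,/\,a\,e_2v_1\,/\,v_2c$\\
$D_3$ & $Z^*_{e_3},Z^*_{v_3}$ & $v_3a\,e_1\,/\,e_3e_2v_1\,/\,v_2c$\\
$D_1$ & $Z^*_{e_1},Z_{v_1}$ & $v_3e_1a\,/\,e_3e_2v_1\,/\,v_2c$\\
$P_1$ & $X^*_{v_1},Z^*_{e_2},X_{e_1},\sigma_1$ & $v_3e_1v_1\,/\,e_3a\,e_2\,/\,v_2c$\\
$P_2$ & $X_{e_2},X_{e_3},\sigma_2,Y^*_{e_3},X^*_{v_2}$ & $v_3e_1v_1\,/\,v_2e_3e_2\,/\,a\,c$\\
$P_3$ & $\sigma^*_3,X^*_{e_3},Z^*_{e_1},X_{v_3}$ & $v_3a\,v_1\,/\,v_2e_1e_2\,/\,c\,e_3$
\end{tabular}
\end{ruledtabular}
\end{table}

If the ancilla couples to all seven code qubits, the stars can be ignored and each gate is a CNOT up to single-qubit rotations. With the stars, every gate acts on neighbouring sites of the grid, as the last column shows. The ten starred gates are iSWAP gates up to single-qubit rotations. A device with only CNOTs needs two for each of them. Since a gate fault is an arbitrary error on both qubits, the analysis below is the same for all these versions.

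\section{Proposed experiment}

We describe the experiment for the basis $L_3$. For $L_1$ or $L_2$, the indices are shifted cyclically in every step except step 5.

Consider the product basis given by $\sigma_3$ on $c$, by $Z$ on pairs $1$ and $2$, and by $X$ on pair $3$. In this basis $L_3$ is diagonal. So are $D_1,D_2,P_3$, which we call the \emph{diagonal checks}. Preparation and readout in a product basis are not fault-tolerant by themselves for this code \cite{yoder}, so each is verified by a measurement of $L_3$.
\begin{enumerate}
\item Prepare a product basis state with the desired value of $L_3$ and all diagonal checks equal to $+1$.
\item Measure $D_3,P_1,P_2$.
\item Measure $D_1,D_2,P_3$.
\item Measure $L_3$ with the gadget $(\sigma_3,Z_{e_1},Z_{e_2})$.
\item Store the qubit for $T$ rounds.
\item Repeat step 4.
\item Repeat step 3.
\item Repeat step 2.
\item Measure all code qubits in the product basis.
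\end{enumerate}
Outside step 5, all plaquettes use the long gadget. The total is $19T+48$ controlled gates.

On the grid, the steps other than 5 also need a fixed number of plain swaps between gadgets. Each long gadget, with a swap on its fourth gate, can start from the positions in row $P_1$ of Table~\ref{round}. So can each $L_i$ gadget. The positions needed for the $D_i$ are reached by retracing the swaps of the table. Every such swap involves the idle ancilla, so a fault in it affects only one code qubit.

Without faults, all recorded values of a given check agree, including those fixed by steps 1 and 9. Also, step 4 agrees with the prepared value of $L_3$, and step 6 agrees with the value read out. These comparisons are the \emph{detectors}. The decoder sees only the detectors, and must decide whether $L_3$ has flipped between steps 1 and 9.

\section{Decoding}

Consider a gadget in which $Q_k$ acts on qubit $q_k$. An error on a code qubit passes unchanged through the controlled gates and can at most flip the outcome. An $X$ or $Y$ error on the ancilla after gate $k$ spreads to $Q_{k+1}\cdots Q_w$. Modulo the measured operator, a fault therefore leaves either an error on at most one code qubit, or a hook
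\begin{equation}\label{hook}
Q_1\cdots Q_{k-1}R_{q_k},\qquad 1<k<w ,
\end{equation}
where $R$ is any Pauli operator. The reversed gadget has the same hooks. Each hook can occur with either outcome of its own gadget, because the fault may include a $Z$ on the ancilla.

The hooks of the short gadget are $\sigma_iR_{e_i}$ and $X_{v_i}R_{e_{i+1}}$. Those of the long gadget are $X_{e_i}R_{e_{i+1}}$, $X_{e_i}X_{e_{i+1}}R_c$ and $X_{v_i}R_{e_{i+1}}$. Those of the $L_3$ gadget are $R_{e_1}Z_{e_2}$, modulo $L_3$. Table~\ref{lookup} lists the resulting errors for $i=1$. Let $\mathcal E$ consist of the identity, these errors and their cyclic shifts.

\begin{table}[t]
\caption{\label{lookup} Errors left by one fault. The bits show anticommutation with $D_1D_2D_3|P_1P_2P_3$, and $\sim$ means equality up to a stabilizer. Shifting the indices shifts both bit strings cyclically.}
\footnotesize
\begin{ruledtabular}
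\begin{tabular}{lclc}
Error & Syndrome & Error & Syndrome\\ \hline
$\sigma_1$ & $000|011$ & $\sigma_1Y_{e_1}$ & $100|110$\\
$Z_{e_1}\sim Z_{v_1}$ & $000|100$ & $Y_{e_1}Z_{e_2}$ & $100|111$\\
$h_1=\sigma_1Z_{e_1}$ & $000|111$ & $X_{v_1}X_{e_2}$ & $110|100$\\
$X_{v_1}$ & $100|000$ & $X_{e_1}X_{e_2}$ & $110|101$\\
$Y_{v_1}$ & $100|100$ & $X_{e_1}Y_{e_2}$ & $110|111$\\
$X_{e_1}$ & $100|001$ & $\sigma_2X_{e_1}X_{e_2}$ & $110|000$\\
$Y_{e_1}$ & $100|101$ & $\sigma_3X_{e_1}X_{e_2}$ & $110|011$\\
$X_{v_1}Z_{e_2}\sim\sigma_1X_{e_1}$ & $100|010$ & $\sigma_1X_{e_1}X_{e_2}$ & $110|110$\\
$X_{e_1}Z_{e_2}$ & $100|011$ & $\quad\sim X_{v_1}Y_{e_2}$ &
\end{tabular}
\end{ruledtabular}
\end{table}

The syndromes in the table are distinct, and so are all their cyclic shifts, with one exception. The three \emph{critical hooks} $h_i=\sigma_iZ_{e_i}$ share the syndrome $000|111$. They are inequivalent, since $h_ih_{i+1}\propto L_{i+2}$. This proves the following.

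\begin{lemma}\label{table}
Two elements of $\mathcal E$ with the same syndrome differ by a stabilizer, unless they are different critical hooks. The hook $h_i$ arises only in the short gadget for $P_i$.
\end{lemma}

During storage one can decode as follows, with all outcomes taken relative to the corrections made so far. When two successive rounds show the same nonzero syndrome, apply the correction from the table. For $000|111$, go back to the start of the current run of $-1$ outcomes of $P_2$. Then apply $h_1$ or $h_3$, according to which short gadget came last before it.

For the complete experiment we use a lookup table indexed by the detectors. It assigns to each pattern caused by one fault the effect of that fault on $L_3$. Theorem~\ref{complete} shows that this is well defined.

\section{Determining Minimal Resources}

We now specify the circuits and codes to which the lower bounds apply.

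\subsection{General circuits}

For the bounds on qubits, a circuit may contain arbitrary one- and two-qubit unitaries, single-qubit projective measurements, and resets. Connectivity is unrestricted, and operations may depend on earlier outcomes. We require only that, after any single fault, an ideal operation with access to all outcomes can recover the stored qubit exactly. A reset is treated as a measurement followed by a conditional unitary. Revealing its outcome can only help the recovery.

\subsection{Planar surface codes}

We use the graph description of surface codes \cite{kitaev,sarkar}. Take a connected planar graph without loops, with multiple edges allowed, whose vertices have degree three or four. Each vertex holds a qubit. Vertices of degree three are \emph{twists}, and each is given a fourth, dangling edge. The other vertices are \emph{regular}. At each vertex, the three ways to split its four edges into two pairs are labelled $X,Y,Z$.

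A set $\gamma$ with an even number of edges at every vertex defines a Pauli operator. Where $\gamma$ has two edges, it acts by the label of that split. Elsewhere it acts trivially. Multiplying operators corresponds to adding edge sets modulo two. Two operators anticommute at a vertex exactly when their sets share an odd number of edges there. An ordinary edge has two ends, so the full operators anticommute exactly when they share an odd number of dangling edges.

The stabilizers are generated by the faces, and hence correspond to all cycles. The code stores one qubit when there are four twists \cite{sarkar}, and we then call it a \emph{planar surface code}. A set with exactly two dangling edges, at twists $A$ and $B$, is a nontrivial logical operator: it commutes with all cycles and anticommutes with a path from $A$ to a third twist.

The code of Ref.~\cite{wootton} is the $3\times3$ grid with four boundary edges doubled. The triangle code is obtained by joining $c$ to each $e_i$, and joining $v_i$ doubly to $e_i$ and singly to $e_{i+1}$.

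\subsection{Ancilla-controlled rounds}

For the bound on gates, take any stabilizer code with at least one logical qubit. An \emph{ancilla-controlled round} is a sequence of gadgets that measure stabilizers, together with direct measurements of any single-qubit stabilizers. The measured operators must generate the stabilizer group.

A gadget may act on a qubit more than once. A flag is simply a qubit with a single-qubit stabilizer. The class thus contains our round, the flagged rounds of Ref.~\cite{chao}, and the bare-ancilla rounds of Refs.~\cite{li,gupta}.

\section{Results}

\subsection{Fault tolerance of the experiment}

The effects of Pauli faults on a Clifford circuit add modulo two. All single faults can therefore be corrected exactly when no two of them combine to an undetected logical error.

\begin{theorem}\label{memory}
Apply any number of the alternating $19$-gate rounds to a code state. No set of at most two faults leaves all outcomes unchanged and applies a nontrivial logical operator. Moreover, the storage decoder corrects any number of faults, provided that they lie in rounds at least three apart and two fault-free rounds follow the last.
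\end{theorem}

\begin{proof}
If the errors of two faults multiply to a nontrivial logical operator, they are $h_1$ and $h_3$ by Lemma~\ref{table}. A fault-free $P_2$ gadget lies between the two faults. The earlier hook anticommutes with $P_2$ and flips this outcome.

Now let one fault occur in round $t$, with all earlier errors corrected. Rounds $t+1$ and $t+2$ both report its true syndrome. If this is zero, the error is a stabilizer and the decoder does nothing. Otherwise the decoder acts on the true syndrome after round $t+1$ or $t+2$. By Lemma~\ref{table} its correction is right unless the error is a critical hook. In that case the run of $-1$ outcomes starts at the first $P_2$ gadget after the fault. All short gadgets between two successive $P_2$ gadgets measure the same plaquette, so the hook is identified correctly.
\end{proof}

\begin{theorem}\label{complete}
In the complete experiment, for any $T$ and each of the three bases, no set of at most two faults flips the logical result without triggering a detector.
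\end{theorem}

\begin{proof}
Take the basis $L_3$. Up to stabilizers, the nontrivial elements of $\mathcal E$ that commute with $D_1,D_2,P_3$ are
\[
\sigma_3,\; Z_{e_1},\; Z_{e_2},\; X_{e_3},\; X_{v_3},\; X_{e_3}Z_{e_1},\; X_{v_3}Z_{e_1}.
\]
All of them commute with $L_3$.

Suppose that two faults, in time order, leave errors $E_1$ and $E_2$ that flip the result undetected. Modulo stabilizers and $L_3$, both lie in $\mathcal E$. By steps 1 and 9, $E_1E_2$ commutes with the diagonal checks and anticommutes with $L_3$. One of the two errors anticommutes with $L_3$, and so by the list above with some diagonal check $S$. The other must then anticommute with $S$ too. This excludes a single fault. It also shows that no fault-free measurement of $S$ lies between the two faults.

If $E_1E_2$ commutes with every check, the errors are $h_1$ and $h_3$ from step 5. A $P_2$ outcome between them then differs from the one before step 5, which is detected. Hence $E_1E_2$ anticommutes with a check measured in steps 2 and 8. These two outcomes agree, so either the first fault occurs no later than step 2, or the second no earlier than step 8.

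In the first case, the second fault occurs no later than the measurement of $S$ in step 3. Step 4 then follows both faults and disagrees with the prepared value. In the second case, the first fault occurs no earlier than the measurement of $S$ in step 7. Step 6 then precedes both faults and disagrees with the readout. Both cases trigger a detector.

The set $\mathcal E$ is cyclically symmetric, and $P_2$ is measured before step 5 in every basis. The same argument therefore applies to $L_1$ and $L_2$.
\end{proof}

\subsection{Minimal number of qubits}

Fix a moment in a fault-tolerant general circuit, and a fault-free history of outcomes up to that moment. Exact recovery forces the map from the stored qubit to the register to be proportional to an isometry $V$. The Knill--Laflamme conditions \cite{knill} give $V^\dagger E^\dagger FV\propto I$ for any two faults $E,F$ that can occur at that moment. By linearity,
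\begin{equation}\label{KL}
V^\dagger OV\propto I
\end{equation}
whenever $O$ acts on any two qubits, or on the two qubits of the next gate and any third. So the code always has distance at least three, and no gate may act on two qubits of a weight-three logical operator.

\begin{lemma}\label{probe}
Let $V$ encode a distance-three stabilizer code with no stabilizer of weight one. Let $\tau Q$ be a logical operator of weight three, where $\tau$ is its factor on qubit $q$. If $O$ acts on $q$ and $V^\dagger OQV\propto I$, then $\tr(O\tau)=0$.
\end{lemma}

\begin{proof}
Every operator $O'$ on $q$ obeys $V^\dagger O'V=\frac12\tr(O')I$. Write $OQ=(O\tau)(\tau Q)$. Since $\tau Q$ preserves the code space, $V^\dagger OQV=\frac12\tr(O\tau)\,V^\dagger\tau QV$. The last factor is a nontrivial Pauli operator.
\end{proof}

\begin{theorem}\label{planar}
If a fault-tolerant circuit on at most seven qubits holds a planar surface code at some moment, then all its later operations are single-qubit unitaries. Error correction with a planar surface code therefore needs eight qubits.
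\end{theorem}

\begin{proof}
An edge between two twists would give a logical operator of weight two. So the twelve ordinary edges at the twists all end on regular vertices, of which there must be at least three. The code thus occupies all seven qubits, and every ordinary edge joins a twist to a regular vertex.

There is no triple edge. Otherwise, say between $A$ and $x$, let the fourth edge of $x$ lead to $B$. These four edges and the dangling edges of $A$ and $B$ give a logical operator supported on $B$ alone. Every vertex therefore has at least two distinct neighbours.

A path $A$--$x$--$B$ between distinct twists is a logical operator on $\{A,x,B\}$. Suppose that $A$ also has a double edge to $y\neq x$. Multiplying by this cycle \emph{shifts} the support to $\{y,x,B\}$. We claim that every two qubits lie in a logical operator of weight three.

(i) Two twists share a neighbour, since each is adjacent to at least two of the three regular vertices.

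(ii) A twist $B$ and an adjacent regular vertex lie on a path to another twist.

(iii) Suppose that a regular vertex $y$ is not adjacent to the twist $B$. Its four edges go to at most three twists, so it has a double edge to some $A$. The remaining neighbour $x$ of $A$ is adjacent to $B$, because $B$ is adjacent to both regular vertices other than $y$. Shifting $A$--$x$--$B$ gives $\{y,x,B\}$.

(iv) Let $y,z$ be regular, and let $x$ be the third regular vertex. If some twist is joined doubly to one of $y,z$ and singly to the other, one shift gives a support containing both. This must happen if exactly one of $y,z$ has a double edge, since the other is then adjacent to every twist. If both have double edges and it does not happen, the two twists involved are joined singly to $x$. Shifting both ends of the path between them gives $\{y,x,z\}$. If neither has a double edge, the graph is $K_{3,4}$, which is not planar.

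This proves the claim, and Eq.~\eqref{KL} forbids every two-qubit gate.

Next, every single-qubit Pauli operator is a factor of a weight-three logical operator. At a twist, each of the three edges extends to a path to another twist. At a regular vertex, take one pair of edges from the given split. If they lead to different twists, they form a path. Otherwise they form a double edge, and the shift along it produces the required factor.

In particular, no stabilizer has weight one. A measurement outcome with rank-one projector $\Pi$ gives a new encoding proportional to $\Pi V$. Equation~\eqref{KL} for this encoding and Lemma~\ref{probe} imply $\tr(\Pi\tau)=0$ for $\tau=X,Y,Z$. This is impossible, so measurements and resets are forbidden too. Single-qubit unitaries only change the local bases, and both obstructions persist.
\end{proof}

Dropping planarity, and even the stabilizer formalism, saves only one qubit.

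\begin{theorem}\label{six}
In a fault-tolerant circuit on at most six qubits, no outcome after the first measurement or reset is sensitive to errors then present on the unmeasured qubits. Repeated error correction therefore needs seven qubits, and the circuit of Ref.~\cite{chao} is optimal in this respect.
\end{theorem}

\begin{proof}
After the first measurement, the other qubits carry a code of distance three. Such a code needs five qubits \cite{knill}. On five qubits it equals the five-qubit code, up to single-qubit unitaries and a permutation \cite{rains}.

Any two qubits of this code can be erased, so all three logical Pauli operators have representatives on any given triple. These differ on each qubit of the triple, since otherwise a product of two would have weight below three. Thus Lemma~\ref{probe} applies to every $\tau$ on every qubit, with $Q$ on any two other qubits.

We show by induction that the encoding keeps the following form. Four qubits of the five-qubit code are stored individually, up to single-qubit unitaries. The fifth is mapped into the remaining two qubits by an isometry $W$. This holds initially, and it is preserved by single-qubit gates and by gates on the two outputs of $W$.

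A gate between two individually stored qubits violates Eq.~\eqref{KL}. A measurement of one of them is excluded by Lemma~\ref{probe}, as before.

Suppose that a gate acts on an output $u$ of $W$ and an individually stored qubit $y$. Take $Q$ on $y$ and another individually stored qubit. Equation~\eqref{KL} and Lemma~\ref{probe} give $W^\dagger OW\propto I$ for every $O$ on $u$. Write $W\ket{j}=\sum_k\ket{k}_u\ket{w_{jk}}$. Then $\braket{w_{0k}|w_{1l}}=0$ for all $k,l$. The vectors $w_{0k}$ and $w_{1l}$ span nonzero orthogonal subspaces of one qubit, so both spans are one-dimensional. Hence $W\ket0$ and $W\ket1$ are product states. Their marginals on $u$ agree, so $u$ is in a fixed pure state. The other output stores the fifth qubit individually, and after the gate $u$ and $y$ are the outputs of a new isometry.

Finally, suppose that an output of $W$ is measured, with projector $\Pi$. The same lemma gives $W^\dagger\Pi W\propto I$. So $\Pi W$ is zero or proportional to an isometry, and the form is preserved. The probability of the outcome does not depend on the state entering $W$. All later outcomes therefore have the same distribution for every state of the five qubits, with or without errors.
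\end{proof}

\subsection{Minimal number of gates}

\begin{theorem}\label{gates}
A fault-tolerant ancilla-controlled round has at least $19$ entangling gates, for every stabilizer code on any number of qubits.
\end{theorem}

The code must have distance at least three. Discard every qubit with a weight-one stabilizer, and every two qubits that are stabilized in a Bell state. These are tensor factors of the code, and we call the rest its \emph{core}. Let $\omega$ be the least total weight of a generating set for the stabilizers of the core. A round has at least $\omega$ gates acting on the core.

\begin{lemma}\label{classify}
Suppose that $\omega\le18$. Up to single-qubit Clifford gates and a permutation, the core is the five-qubit code, with $\omega=16$, or one of two codes with $\omega=18$. These are the triangle code and the code of Ref.~\cite{li}, which is generated by
\begin{equation}\label{licode}
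XXX|ZI|XX,\qquad III|XX|XY
\end{equation}
and all products $ZZ$ within each of the three blocks shown.
\end{lemma}

\begin{proof}
Let the core have $n$ qubits. For $n\le6$ the only distance-three stabilizer codes that store a qubit are the five-qubit code and two six-qubit codes \cite{crss}. One of the latter has an idle qubit. The other is the five-qubit code with one qubit encoded in a two-qubit repetition code. It has one stabilizer of weight two and no other of weight below four. Any generating set contains an element that flips both repeated qubits, which has weight five. So $\omega\ge2+3\cdot4+5=19$. From now on let $n\ge7$.

In the core, weight-two stabilizers that share a qubit act on it by the same Pauli operator, which we call $Z$. They divide the qubits into $b$ \emph{blocks}, within which every $ZZ$ is a stabilizer. Blocks of size one are \emph{singles}. A least-weight generating set can be chosen greedily. It then has $n-b$ generators of weight two and $s\le b-1$ \emph{outer} generators. On a block of size at least two, an outer generator either contains only $I$ and $Z$, or \emph{covers} it, acting by $X$ or $Y$ on each qubit.

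Consider the three Pauli errors on each single, and one $Z$ error on each larger block. They commute with the weight-two generators. Their syndromes in $\mathbb F_2^s$ are nonzero and distinct, since otherwise there would be a stabilizer of weight one, or of weight two across two blocks. It follows that $b\ge3$. The syndromes of a single fill a two-dimensional subspace. So there is no single if $b=3$, and at most one if $b=4$.

Define the \emph{saving} of a block of size $r$ as $3r$ minus the total weight of all generators on it. The savings sum to $3n-\omega$, and they are bounded as follows.

A single meets at least two generators, so it saves at most $1$. If it does, two of its syndromes are unit vectors.

A larger block covered by $t$ generators carries weight at least $2(r-1)+tr$. Its saving can be positive only if $t=1$, so that its syndrome is a unit vector, and it is then at most $2$. For $r=2$ it is at most $1$. Indeed, the restriction of the covering generator to the block has weight two and is not a stabilizer, so another outer generator must detect it.

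Let $n_1,n_2,n_3$ count the blocks with positive saving that have size one, two, and at least three. Then
\begin{align}
3n-\omega&\le n_1+n_2+2n_3,\label{save}\\
2n_1+n_2+n_3&\le s\le b-1 .\label{units}
\end{align}
Also $n_2+2n_3\le n-b$, so $\omega\ge2n+(b+1)/2$. For $n\ge8$ and $b\ge4$ this exceeds $18$. For $n\ge8$ and $b=3$, the savings sum to at most $4$, so $\omega\ge20$.

For $n=7$, the savings must sum to at least $3$. The possible block sizes are listed below. In each case Eqs.~\eqref{save} and \eqref{units} bound the sum by $3$, with equality possible only for the values shown.
\[
\begin{array}{c|c}
\text{block sizes} & (n_1,n_2,n_3)\\ \hline
1,1,1,1,1,1,1 & (3,0,0)\\
2,1,1,1,1,1 & (2,1,0)\\
2,2,1,1,1 & (1,2,0)\\
3,1,1,1,1 & (1,0,1)\\
2,2,2,1 & (0,3,0)\\
3,2,2 & (0,1,1)
\end{array}
\]
Hence $\omega=18$, every positive saving is maximal, and no saving is negative.

In the first four cases, some single $v$ meets only two generators, $S$ and $S'$, which anticommute on it. Each larger block has a unit syndrome different from those of $v$, so neither $S$ nor $S'$ covers it. Since $S$ and $S'$ commute, they must anticommute on another single $u$. This meets at most one further generator, and some nontrivial Pauli operator on $u$ commutes with that generator. Its syndrome coincides with one of those of $v$, a contradiction.

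In the fifth case, each of the three outer generators covers one pair, and each pair receives exactly one $Z$ from another outer generator. The single meets all three and has no unit syndrome, so they act on it by three different Pauli operators. For any two of them to commute, exactly one must place a $Z$ on the pair of the other. The $Z$ factors are therefore arranged cyclically, which gives Eq.~\eqref{checks}.

In the sixth case, the first outer generator covers the triple, and the second acts trivially on it. The second covers the pair with positive saving, on which the first places one $Z$. Both cover the remaining pair, where they must anticommute. This gives Eq.~\eqref{licode}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gates}]
Call a gadget \emph{unsafe} if some weight-three logical operator has the factor $Q_1$ on $q_1$ and also acts on $q_2\neq q_1$. The same name applies if this holds for the reversed gadget. By Eq.~\eqref{hook}, one fault then produces two factors of this operator without changing the outcome. A second fault, just after the gadget, supplies the third. A fault-tolerant round thus has no unsafe gadget. Suppose that it has at most $18$ gates, and apply Lemma~\ref{classify}.

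For the five-qubit core, at least four gadgets measure operators of weight four on the core. One of them has exactly four gates. It is unsafe, because each single-qubit Pauli operator extends to a logical operator on any triple containing that qubit.

For the other two cores there is no spare gate. The gadgets measure a least-weight generating set, with one gate per factor. For Eq.~\eqref{licode}, one gadget then acts by $X$ or $Y$ on the last four qubits. Both $III|XY|ZI$ and $III|ZI|XX$ are logical operators. Up to the $ZZ$ stabilizers, one of them has the factor $Q_1$ and acts on $q_2$. This gadget is unsafe.

For the triangle code, the round measures each $D_i$ and each plaquette once. Plaquette $i$ consists of $\sigma_i$, of $XX$ or $YY$ on pair $i$, and of $Z$ on a qubit of pair $i+1$. Reversing its gadget if necessary, we may assume that $c$ is $q_1$ or $q_2$. The operators $L_i$ and $\sigma_{i+1}X_{e_i}Y_{v_i}$ are logical, as are their products with the $D_j$. They make the gadget unsafe if $q_2=c$, or if $q_1=c$ and $q_2$ is in pair $i+1$. So $q_1=c$ and $q_2$ is in pair $i$, and one fault can leave the critical hook $h_i$.

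Take two successive plaquette gadgets, $i$ and $j$. Let a fault in the first leave $h_i$ with the outcome unchanged. The $D$ gadgets in between do not see it. Let a fault in the second leave $h_j$ and restore the outcome of that gadget. Then $h_ih_j$ is an undetected logical error.
\end{proof}

The last argument also shows why the long gadget matters. Suppose that each factor is applied by one gate and errors are identified from their syndromes alone, as in Ref.~\cite{gupta}. Then at most one plaquette can be measured with four gates. All other stabilizers outside the group generated by the $D_i$ have weight six, so such a round for the triangle code needs at least $6+4+6+6=22$ gates.

\subsection{Noise levels}

Let faults occur independently. Let $\lambda$ be the sum of their probabilities over one round, and $\Lambda$ the sum over the complete experiment. By Theorem~\ref{memory}, storage fails only if two faults lie in the same round or in rounds at most two apart. Over $T$ noisy rounds, followed by two ideal ones, this has probability at most
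\begin{equation}
T\left(\tfrac12\lambda^2+2\lambda^2\right)=\tfrac52T\lambda^2 .
\end{equation}
By Theorem~\ref{complete}, the complete experiment fails with probability at most $\Lambda^2/2$.

Ref.~\cite{wootton} sets two conditions for success. The code must outperform a single qubit, and decoding the full record must outperform decoding the final readout alone. Let each readout be wrong with probability $m\le1/2$. A single qubit then fails with probability at least $m$. For the readout alone, consider the event that exactly one of $e_2,v_2$ is misread, which has probability $2m(1-m)$. The two alternatives are equally likely, give the same diagonal checks, and give opposite values of $L_3$. This decoding therefore fails with probability at least $m(1-m)$.

Both conditions thus hold whenever $\Lambda^2<2m(1-m)$. For fixed $T$ and $m>0$, this is achieved by scaling all error rates down by a sufficiently large common factor.

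\section{Conclusions}

The smallest fault-tolerant experiment with a planar surface code has exactly eight qubits, and the smallest with any code has exactly seven. The smallest fault-tolerant ancilla-controlled round has exactly $19$ entangling gates. One nearest-neighbour circuit attains both the planar qubit bound and the gate bound, compared with $17$ qubits and $24$ gates per round in Ref.~\cite{wootton}.

The cost is time. The gates of a round are sequential, the ancilla is measured six times per round, and preparation and readout add $48$ controlled gates. Our bounds establish quadratic suppression of errors, but their constants are crude. We have not simulated the circuit, and we do not claim that it tolerates the noise levels near $1\%$ found in Ref.~\cite{wootton}.

Theorem~\ref{gates} does not cover subsystem codes, interleaved measurements or gates between code qubits, and it remains open whether these allow fewer than $19$ gates. It is also open whether split gates can replace the flags at the centre of larger triangle codes.

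\end{document}
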